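# The sharp gauge theorem for the fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\omega\ge0$ be a form-bounded potential for $(-\Delta)^{\alpha/2}$ on a bounded open set $\Omega$. We determine how small its form bound must be to force the Feynman–Kac gauge to be finite. For every $\Omega$ we prove an exact variational formula for this threshold. On convex domains, $C^1$ domains and Lipschitz polyhedra, the threshold is $1$ for $\alpha\le1$ and $\Gamma(\alpha)\sin(\pi\alpha/2)/\Gamma(\frac{1+\alpha}2)^2$ for $1<\alpha<2$. No bounded open set has a larger threshold. On corkscrew domains, the threshold is $1$ if and only if $\partial\Omega$ has upper Minkowski dimension at most $n-\alpha$.

## 1. Introduction

Throughout, $n\ge2$, $0<\alpha<2$, $\Omega\subset\mathbb R^n$ is a nonempty bounded open set, and $\delta(x)=\operatorname{dist}(x,\Omega^c)$. Write
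$$[f]=f(x)-f(y),\qquad dk=A|x-y|^{-n-\alpha}dx\,dy,\qquad \mathcal E(f,g)=\tfrac12\iint_{\mathbb R^n\times\mathbb R^n}[f][g]\,dk,$$
where $A=A(n,\alpha)$ makes $\mathcal E$ the form of $(-\Delta)^{\alpha/2}$. Put $\mathcal E(f)=\mathcal E(f,f)$. Let $X$ be the closure of $C_c^\infty(\Omega)$ in the norm $\mathcal E^{1/2}$, and let $G$ be the Green operator of $\Omega$.

A *potential* is a locally finite Borel measure $\omega\ge0$ on $\Omega$. Its *form bound* $\|\omega\|$ is the least constant in
$$\int f^2\,d\omega\le\|\omega\|\,\mathcal E(f),\qquad f\in C_c^\infty(\Omega).$$
It equals the norm of $T_\omega f=G(f\omega)$ on $L^2(\omega)$. The *gauge* is $u_\omega=\sum_{j\ge0}T_\omega^j1$. It is the minimal solution of $u=1+G(u\omega)$, which is the integral form of
$$(-\Delta)^{\alpha/2}u=\omega u\ \text{ in }\Omega,\qquad u\ge 0,\qquad u=1\ \text{ on }\Omega^c .$$
For $\omega=V\,dx$ it is the expectation of $\exp\int_0^{\tau_\Omega}V\,dt$ along the symmetric stable process.

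We call the gauge *finite* if $u_\omega\not\equiv\infty$ in $\Omega$. This is equivalent to $u_\omega\in L^1(\Omega)$ (see §2), and it forces $\|\omega\|\le1$. The converse question is to find the threshold
$$\gamma(\Omega)=\sup\{\beta\in[0,1):\ u_\omega\text{ is finite whenever }\|\omega\|\le\beta\}.$$

### Previous results

For potentials in suitable Kato classes, the classical gauge theorem says that $u_\omega$ is bounded if and only if $\|\omega\|<1$ [CZ, Ch, Ta]. For general potentials, Frazier, Nazarov and Verbitsky [FNV] proved two-sided exponential bounds for the perturbed Green function. For the Laplacian, these give necessary conditions and sufficient conditions for a finite gauge, with different constants [FV1, FV2].

For $\alpha<2$, the best results known to us are those of Frazier and Verbitsky [FV]:

* If $\alpha<1$ and $\Omega$ is $C^{1,1}$, then $\gamma(\Omega)=1$. Their argument also covers Lipschitz domains.
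* If $1\le\alpha<2$ and $\Omega$ is $C^{1,1}$, then $\gamma(\Omega)>0$. The lower bound is not explicit and depends on $\Omega$.
* If $1<\alpha<2$ and $\Omega$ is Lipschitz, then $\gamma(\Omega)<1$.

This leaves open whether $\|\omega\|<1$ suffices for $\alpha=1$, and what the threshold is for $\alpha>1$, even in a ball.

### New results

Put
$$\gamma_\alpha=1\quad(0<\alpha\le1),\qquad \gamma_\alpha=\frac{\Gamma(\alpha)\sin(\pi\alpha/2)}{\Gamma\left(\frac{1+\alpha}2\right)^2}\quad(1<\alpha<2).$$

**Theorem 1 (sharp gauge theorem).**

(a) *Let $\Omega$ be a convex domain, a $C^1$ domain or a Lipschitz polyhedron. Then every potential with $\|\omega\|<\gamma_\alpha$ has a finite gauge.*

(b) *Every bounded open set carries a potential with $\|\omega\|\le\gamma_\alpha$ and $u_\omega\equiv\infty$.*

Theorem 1 comes from a formula that needs no regularity. For a measurable $w$ with $0<w<\infty$ a.e. in $\Omega$, and for $0\le f\in X$, define
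$$Q_w(f)=\frac12\iint_{\Omega\times\Omega}f(x)f(y)\frac{[w]^2}{w(x)w(y)}\,dk,\qquad q(w)=\sup_{0\le f\in X,\ f\ne0}\frac{Q_w(f)}{\mathcal E(f)}.$$
Thus $q(w)$ is the nonlocal analogue of the form bound of $|\nabla\log w|^2$.

**Theorem 2 (exact formula).** *For every bounded open set $\Omega$,*
$$\gamma(\Omega)=\Big(1-\inf\{q(w):\ w\in X,\ w>0\text{ a.e. in }\Omega\}\Big)_+ .$$

We say that $\Omega$ satisfies the *corkscrew condition* with constant $c_0>0$ if, for all $z\in\partial\Omega$ and $0<r\le\operatorname{diam}\Omega$, both $B(z,r)\cap\Omega$ and $B(z,r)\setminus\Omega$ contain a ball of radius $c_0r$.

**Theorem 3 (rough domains).** *Let $\Omega$ satisfy the corkscrew condition, and let $d$ be the upper Minkowski dimension of $\partial\Omega$. Then*
$$c\,(d-n+\alpha)_+^2\le1-\gamma(\Omega)\le C\,(d-n+\alpha)_+^2,$$
*where $c,C>0$ depend only on $n,\alpha,c_0$. In particular, $\|\omega\|<1$ always implies a finite gauge if and only if $d\le n-\alpha$.*

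For the von Koch snowflake, the condition is $\alpha\le2-\log4/\log3$. For Lipschitz domains it is $\alpha\le1$, so the case $\alpha=1$ has a positive answer on every Lipschitz domain. The same critical dimension appears for censored stable processes [BBC].

**Theorem 4 (Lipschitz domains).** *If $1<\alpha<2$ and $\Omega$ is Lipschitz, with any Lipschitz constant, then*
$$\alpha(2-\alpha)\le\gamma(\Omega)\le\gamma_\alpha .$$

At $\alpha=3/2$ these bounds are $0.75$ and $0.7627\ldots$. We do not know whether $\gamma(\Omega)=\gamma_\alpha$ for every Lipschitz domain.

### Method

The inequality "$\ge$" in Theorem 2 is a weighted energy estimate of Agmon type [Ag]; see [CKS] for jump kernels. The main point is the reverse inequality, which says that this method loses nothing: a single weight accounts for all potentials of a given form bound.

We prove it by a uniform boundedness principle and a minimax argument. The latter combines the geometric mean of two positive solutions, as in [DFP], with a convex–concave structure like that in the Donsker–Varadhan formula [DV].

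## 2. Preliminaries

Functions in $X$ are taken quasicontinuous. Put
$$h=G1,\qquad \phi(x)=A\int_{\Omega^c}|x-y|^{-n-\alpha}dy\le C\delta(x)^{-\alpha}.$$
For $f$ vanishing off $\Omega$,
$$\mathcal E(f)=\frac12\iint_{\Omega\times\Omega}[f]^2dk+\int_\Omega f^2\phi\,dx.\tag{2.1}$$
We use the following standard facts; see [FV, Proposition 1.1 and §2], [BBK] and [FOT].

**(F1)** $X$ consists of the functions in $H^{\alpha/2}(\mathbb R^n)$ that vanish quasi-everywhere on $\Omega^c$. Hence a function of finite energy that is dominated in modulus by an element of $X$ lies in $X$. So does any Lipschitz function of finitely many elements of $X$, provided it vanishes at the origin. The embedding $X\subset L^2(\Omega)$ is compact.

**(F2)** If $\sigma\ge0$ is a measure in the dual space $X^*$, then $G\sigma\in X$ and $\mathcal E(G\sigma,f)=\int f\,d\sigma$ for $f\in X$. Every $F\in X$ with $\mathcal E(F,f)\ge0$ for all $f\ge0$ has this form.

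**(F3)** The inequality defining $\|\omega\|$ extends to $X$. The operator $\mathcal G_\omega=\sum_{j\ge0}T_\omega^jG$ has a symmetric kernel. If $\|\omega\|<1$ and $0\le\sigma\in X^*$, then $u=\mathcal G_\omega\sigma$ lies in $X$ and
$$\mathcal E(u,f)=\int uf\,d\omega+\int f\,d\sigma\quad(f\in X),\qquad \mathcal E(u)\le\frac{\mathcal E(G\sigma)}{(1-\|\omega\|)^{2}}.$$

**(F4)** The Green potential of a nonzero positive measure has a positive lower bound on each compact subset of $\Omega$. If $K_1\subset\Omega$ is a compact neighbourhood of a compact set $K$, then $G(x,y)\le Ch(y)$ for $x\in K$ and $y\in\Omega\setminus K_1$. This follows from Harnack's inequality for $G(\cdot,y)$.

Let $M(\omega)=\int_\Omega(u_\omega-1)\,dx$. The function $U=u_\omega-1$ is a Green potential. The mean value inequality with the Poisson kernel of a ball therefore gives $U(x)\ge c_r\int_{\Omega\setminus B(x,r)}U$ for $r<\delta(x)$. So if $U$ is finite at one point, it is finite a.e. Using two such points shows that it is integrable. Thus the gauge is finite exactly when $M(\omega)<\infty$.

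We have $u_{\omega|_K}\uparrow u_\omega$ as compact sets $K$ exhaust $\Omega$. If $\omega$ has compact support and $\|\omega\|<1$, then $\omega\in X^*$. In that case $U=u_\omega-1=\mathcal G_\omega\omega$ lies in $X$, and
$$\mathcal E(U,f)=\int(1+U)f\,d\omega,\qquad f\in X.\tag{2.2}$$

We will use two elementary identities:
$$[wf]^2=[f][w^2f]+f(x)f(y)[w]^2,\tag{2.3}$$
$$\frac{[w]^2}{w(x)w(y)}=2\cosh[\psi]-2\ge[\psi]^2,\qquad\psi=\log w.\tag{2.4}$$
By (2.4), $q(\min(w,1))\le q(w)$.

**Lemma 2.1.** *Suppose $0<w\le1$ a.e. in $\Omega$ and $q(w)<\infty$. If $0\le f\in X$, then $wf,w^2f\in X$ and*
$$\mathcal E(f,w^2f)\ge(1-q(w))\,\mathcal E(wf).$$

*Proof.* We have $|[wf]|\le|[f]|+\min(f(x),f(y))\,|[w]|$. Hence $\mathcal E(wf)\le2\mathcal E(f)+2Q_w(f)<\infty$, and $wf\in X$ by (F1). Applying this to $wf$ gives $w^2f\in X$. Integrating (2.3) gives $\mathcal E(wf)=\mathcal E(f,w^2f)+Q_w(wf)$. ∎

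**Lemma 2.2.** *Let $u,v\in X$ have positive lower bounds on compact subsets of $\Omega$, and put $w=\sqrt{v/u}$. If $g\ge0$ is Lipschitz with compact support in $\Omega$, then $g^2/u,\ g^2/v\in X$ and*
$$\tfrac12\mathcal E(u,g^2/u)+\tfrac12\mathcal E(v,g^2/v)+Q_w(g)\le\mathcal E(g).$$

*Proof.* Membership in $X$ follows from (F1). For $x,y\in\Omega$, put $s=u(y)/u(x)$ and $t=v(y)/v(x)$. By the arithmetic–geometric mean inequality,
$$\begin{aligned}\tfrac12[u][g^2/u]+\tfrac12[v][g^2/v]&=g(x)^2+g(y)^2-\frac{s+t}2\Big(g(x)^2+\frac{g(y)^2}{st}\Big)\\&\le[g]^2-g(x)g(y)\Big(\frac{s+t}{\sqrt{st}}-2\Big).\end{aligned}$$
The last bracket equals $[w]^2/(w(x)w(y))$. If $x$ or $y$ lies outside $\Omega$, the left side equals $[g]^2$. Now integrate. ∎

## 3. A weight gives a finite gauge

The following proposition proves "$\ge$" in Theorem 2.

**Proposition 3.1.** *Let $w\in X$ be positive a.e. in $\Omega$. If $\|\omega\|<1-q(w)$, then $u_\omega$ is finite.*

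*Proof.* Replacing $w$ by $\min(w,1)$, we may assume $w\le1$. Let $\beta=\|\omega\|$, let $K\subset\Omega$ be compact, and put $U=u_{\omega|_K}-1$. Test (2.2) with $w^2U$. By Lemma 2.1,
$$(1-q(w))\mathcal E(wU)\le\int(wU)^2d\omega+\int w\cdot wU\,d\omega\le\beta\,\mathcal E(wU)+\beta\,\mathcal E(w)^{1/2}\mathcal E(wU)^{1/2}.$$
Therefore
$$\mathcal E(wU)^{1/2}\le\frac{\beta\,\mathcal E(w)^{1/2}}{1-q(w)-\beta}.$$
Letting $K$ exhaust $\Omega$ gives $w(u_\omega-1)\in X$, with the same bound. So $u_\omega<\infty$ a.e. ∎

## 4. Finite gauges give a weight

Fix $0<\beta<\gamma(\Omega)$. To complete the proof of Theorem 2, we construct $w\in X$, positive a.e. in $\Omega$, with $q(w)\le1-\beta$.

### 4.1. Uniform boundedness

**Proposition 4.1.** $\sup\{M(\omega):\|\omega\|\le\beta\}<\infty$.

*Proof.* **Step 1: removing a compact set.** We claim that for each compact $K\subset\Omega$ there is $C_K$ such that
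$$M(\omega)\le C_K\big(1+M(\omega|_{\Omega\setminus K})\big)\tag{4.1}$$
for all compactly supported $\omega$ with $\|\omega\|\le\beta$.

Put $\omega'=\omega|_{\Omega\setminus K}$ and $U=u_{\omega'}-1$. Let $s=1-\alpha/2$ and fix an integer $m\ge n/s$. Choose $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on $K$, and put $\chi=\eta^m$. By (2.2) and (2.3),
$$\mathcal E(\chi U)\le\beta\,\mathcal E(\chi U)+\mathcal E(\chi)^{1/2}\mathcal E(\chi U)^{1/2}+\frac12\iint U(x)U(y)[\chi]^2dk.\tag{4.2}$$

For $x,y\in\Omega$, write $t=|x-y|$ and $b=\min(\eta(x),\eta(y))$. For every $\varepsilon>0$,
$$[\chi]^2t^{-n-\alpha}\le Ct^{2s-n}\big(b^{2m-2}+t^{2m-2}\big)\le C\varepsilon\,t^{s-n}\chi(x)\chi(y)+C_\varepsilon .$$
For the second inequality, treat the cases $t^s\le\varepsilon b^2$ and $t^s>\varepsilon b^2$ separately, and use $sm\ge n$ and $t\le\operatorname{diam}\Omega$.

The kernel $t^{s-n}$ is bounded on $L^2(\Omega)$. So the last term of (4.2) is at most $C\varepsilon\,\mathcal E(\chi U)+C_\varepsilon M(\omega')^2$. Taking $\varepsilon$ small gives
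$$\mathcal E(\chi U)^{1/2}\le C_K(1+M(\omega')).\tag{4.3}$$

By (2.2), the difference $D=u_\omega-u_{\omega'}\in X$ satisfies
$$\mathcal E(D,f)-\int Df\,d\omega=\int_K(1+U)f\,d\omega .$$
Take $f=v=\mathcal G_\omega1$. By (F3),
$$M(\omega)-M(\omega')=\int D\,dx=\int_K(1+U)v\,d\omega\le\mathcal E(\chi+\chi U)^{1/2}\,\frac{\mathcal E(h)^{1/2}}{1-\beta}.$$
Together with (4.3), this proves (4.1).

**Step 2: distant potentials barely interact.** Let $\omega_1$ have compact support, with $\|\omega_1\|\le1$, and let $\varepsilon>0$. We claim that there is a compact $K\subset\Omega$ such that
$$\|\omega_1+\omega_2\|\le\max(\|\omega_1\|,\|\omega_2\|)+\varepsilon\tag{4.4}$$
whenever $\|\omega_2\|\le1$ and $\omega_2(K)=0$.

Fix a compact neighbourhood $K_1\subset\Omega$ of $\operatorname{supp}\omega_1$. Let $\zeta\in C_c^\infty(\Omega)$ and $K=K_1\cup\operatorname{supp}\zeta$. On $L^2(\omega_1)\oplus L^2(\omega_2)$, the operator $T_{\omega_1+\omega_2}$ has diagonal blocks $T_{\omega_1}$ and $T_{\omega_2}$. By (F4), its off-diagonal part has norm at most
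$$C\omega_1(\Omega)^{1/2}\|h\|_{L^2(\omega_2)}=C\omega_1(\Omega)^{1/2}\|h-\zeta\|_{L^2(\omega_2)}\le C\omega_1(\Omega)^{1/2}\mathcal E(h-\zeta)^{1/2}.$$
Here $C$ does not depend on $\zeta$. Choosing $\zeta$ close to $h$ in $X$ proves (4.4).

**Step 3: gluing.** Suppose the supremum is infinite. By monotone convergence, it is infinite over compactly supported potentials. By (4.1), it stays infinite if we also require $\omega(K)=0$, for any given compact $K$.

Fix $\beta'\in(\beta,\gamma(\Omega))$. Using (4.4), choose inductively compactly supported $\omega_j$ with
$$\|\omega_j\|\le\beta,\qquad M(\omega_j)\ge j,\qquad\|\omega_1+\dots+\omega_j\|<\beta'.$$
Then $\omega=\sum_j\omega_j$ has $\|\omega\|\le\beta'$, so it is locally finite, and $M(\omega)=\infty$. This contradicts $\beta'<\gamma(\Omega)$. ∎

### 4.2. The minimax argument

**Proposition 4.2.** *Let $\mu\ge0$ be a bounded measurable function on $\Omega$, not zero a.e. Suppose that $\int_\Omega\mathcal G_\omega\mu\,dx\le S$ whenever $\|\omega\|\le\beta$. Then there is a measurable $w:\Omega\to(0,\infty)$ such that*
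$$\Phi(f,w):=Q_w(f)+\int_\Omega f\Big(w\mu+\frac1w\Big)dx-(1-\beta)\mathcal E(f)\le S+1$$
*for all $0\le f\in X$.*

*Proof.* **Step 1: one function $f$.** We find $w$, depending on $f$, with $\Phi(f,w)\le S$. We may assume $f\ne0$.

Let $F$ minimize $\mathcal E$ over $\{g\in X:g\ge f\text{ a.e.}\}$. Then $\Phi(f,w)\le\Phi(F,w)$ for every $w$. Also $\mathcal E(F,g)\ge0$ for all $g\ge0$, so $F=G\sigma$ by (F2). Put $\omega=\beta\sigma/F$. Lemma 2.2 with $u=v=F$ gives $\|\omega\|\le\beta$. Moreover,
$$\int F^2d\omega=\beta\int F\,d\sigma=\beta\,\mathcal E(F).\tag{4.5}$$

Let $u=\mathcal G_\omega\mu$, $v=\mathcal G_\omega1$ and $w=\sqrt{v/u}$. By Lemma 2.2 and (F3),
$$Q_w(g)+\int g^2d\omega+\frac12\int g^2\Big(\frac\mu u+\frac1v\Big)dx\le\mathcal E(g)\tag{4.6}$$
for nonnegative Lipschitz $g$ with compact support in $\Omega$. Apply this to $|g_j|$, where $g_j\in C_c^\infty(\Omega)$ tends to $F$ in $X$, a.e. and $\omega$-a.e. By Fatou's lemma, (4.6) holds for $g=F$.

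Next,
$$Fw\le\tfrac12(F^2/u+v),\qquad F/w\le\tfrac12(F^2/v+u),$$
and $\int v\mu\,dx=\int u\,dx\le S$ by symmetry of $\mathcal G_\omega$. Combining these with (4.5) and (4.6) gives $\Phi(F,w)\le S$.

**Step 2: finitely many functions.** By (2.4), $\Phi(f,e^\psi)$ is convex in $\psi$.

It is also concave in $f^2$. Indeed, let $0\le f_1,\dots,f_N\in X$, let $p$ be a probability vector, and put $f_p=(\sum p_if_i^2)^{1/2}\in X$. The Cauchy–Schwarz inequality gives
$$f_p(x)f_p(y)\ge\sum p_if_i(x)f_i(y),\qquad f_p\ge\sum p_if_i,\qquad[f_p]^2\le\sum p_i[f_i]^2 .$$
Hence
$$\sum p_i\Phi(f_i,w)\le\Phi(f_p,w).\tag{4.7}$$

Let $Y$ be the set of $y\in\mathbb R^N$ for which some $w$ satisfies $\Phi(f_i,w)\le y_i$ for all $i$. This set is convex, and $y_i\ge-\mathcal E(f_i)$ on it. By Step 1 and (4.7), for every $p$ with positive entries there is $y\in Y$ with $p\cdot y\le S$.

Suppose $Y$ did not meet $(-\infty,S+1)^N$. Separation would give a probability vector $p$ with $p\cdot y\ge S+1$ on $Y$. Since $Y$ is bounded below, mixing $p$ with a small multiple of the uniform vector would give a vector with positive entries and $p\cdot y\ge S+\frac12$ on $Y$. This is a contradiction. So a single $w$ satisfies $\Phi(f_i,w)\le S+1$ for $i=1,\dots,N$.

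**Step 3: compactness.** The measurable $\psi$ with $\Phi(h,e^\psi)\le S+1$ form a bounded subset of $L^2(\Omega,h\,dx)$. To see this, note that the density of $dk$ is bounded below on $\Omega\times\Omega$. So (2.4) gives
$$\iint h(x)h(y)[\psi]^2dx\,dy\le C,\qquad\int he^{-\psi}dx\le C,\qquad\int h\mu e^\psi dx\le C.$$
The first inequality bounds the variance of $\psi$ with respect to $h\,dx$. By Jensen's inequality, the second bounds its $h$-weighted mean from below, and the third bounds its $h\mu$-weighted mean from above. Since $\mu$ is bounded, the variance controls the difference of these two means. This proves boundedness.

The sets $\mathcal A_f=\{\psi\in L^2(h\,dx):\Phi(f,e^\psi)\le S+1\}$ are convex, and they are closed by Fatou's lemma. Hence they are weakly closed, and $\mathcal A_h$ is weakly compact. By Step 2, applied with $h$ among the $f_i$, they have the finite intersection property. Take $\psi$ in their intersection and put $w=e^\psi$. ∎

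### 4.3. End of the proof of Theorem 2

Let $S=|\Omega|+\sup_{\|\omega\|\le\beta}M(\omega)$, which is finite by Proposition 4.1. For $j\ge1$, let $H_j\in X$ solve
$$\mathcal E(H_j,f)+j\int H_jf\,dx=j\int f\,dx,\qquad f\in X.$$
The resolvent of $\mathcal E$ is Markovian and strongly continuous. So $0\le H_j\le1$ and $H_j\to1$ in $L^2(\Omega)$.

We have $H_j=G\mu_j$, where $\mu_j=j(1-H_j)$ is bounded, nonnegative and nonzero. If $\|\omega\|\le\beta$, then $\mathcal G_\omega\mu_j=\sum_iT_\omega^iH_j\le u_\omega$. So Proposition 4.2 applies to every $\mu_j$ with the same $S$. Call the resulting weight $\tilde w_j$.

Replace $f$ by $tf$ in Proposition 4.2. Letting $t\to\infty$ gives the first bound below, and optimizing in $t$ gives the second:
$$q(\tilde w_j)\le1-\beta,\qquad\int f\Big(\tilde w_j\mu_j+\frac1{\tilde w_j}\Big)dx\le2\sqrt{(S+1)\mathcal E(f)}\quad(0\le f\in X).$$
Put $w_j=\min(\tilde w_j,1)$. Then $q(w_j)\le1-\beta$ and $\sup_j\int h/w_j\,dx<\infty$. By Lemma 2.1,
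$$\beta\,\mathcal E(w_jH_j)\le\mathcal E(H_j,w_j^2H_j)=\int(w_jH_j)\,w_j\mu_j\,dx\le2\sqrt{(S+1)\mathcal E(w_jH_j)}.$$

Thus $w_jH_j$ is bounded in $X$. Along a subsequence it converges weakly and a.e. to some $w\in X$, and $H_j\to1$ a.e. in $\Omega$. Hence $w_j\to w$ a.e. in $\Omega$. Fatou's lemma gives $\int h/w\,dx<\infty$, so $w>0$ a.e. A second use of Fatou's lemma gives $q(w)\le1-\beta$. ∎

## 5. The universal upper bound and a test for weights

For $x\in\Omega$ and $\theta\in S^{n-1}$, let $(-\rho_-,\rho_+)$ be the component containing $0$ of the set $\{t:x+t\theta\in\Omega\}$. Polar coordinates give
$$\phi(x)\le\frac A{2\alpha}\int_{S^{n-1}}(\rho_-^{-\alpha}+\rho_+^{-\alpha})\,d\theta,\tag{5.1}$$
with equality for convex sets.

**Lemma 5.1.** *For every $\Omega$, the potential $\phi\,dx$ satisfies $\|\phi\|\le\gamma_\alpha$.*

*Proof.* For $\alpha\le1$ this follows from (2.1). Let $\alpha>1$. Loss and Sloane [LS, Theorem 2.1], building on Bogdan and Dyda [BD], proved that for $g\in C_c^\infty((a,b))$,
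$$\frac12\int_a^b\!\!\int_a^b\frac{(g(s)-g(t))^2}{|s-t|^{1+\alpha}}ds\,dt\ge\kappa\int_a^bg(t)^2\Big(\frac1{t-a}+\frac1{b-t}\Big)^\alpha dt,$$
where $1+\alpha\kappa=2^{1-\alpha}\pi^{-1/2}\Gamma(1-\frac\alpha2)\Gamma(\frac{1+\alpha}2)$. By the duplication and reflection formulas, $1+\alpha\kappa=1/\gamma_\alpha$.

For $f\in C_c^\infty(\Omega)$, polar coordinates give
$$\iint_{\Omega\times\Omega}[f]^2dk=\frac A2\int_{S^{n-1}}\int_{\theta^\perp}\iint_{\{z+s\theta,\,z+t\theta\in\Omega\}}\frac{(f(z+s\theta)-f(z+t\theta))^2}{|s-t|^{1+\alpha}}\,ds\,dt\,dz\,d\theta .$$
As in [LS], apply the one-dimensional inequality to each component of each line section. Since $(\rho_-^{-1}+\rho_+^{-1})^\alpha\ge\rho_-^{-\alpha}+\rho_+^{-\alpha}$, (5.1) yields
$$\frac12\iint_{\Omega\times\Omega}[f]^2dk\ge\alpha\kappa\int f^2\phi\,dx .$$
Now use (2.1). ∎

**Proof of Theorem 1(b).** By the Ikeda–Watanabe formula, $G\phi(x)$ is the probability that the stable process started at $x$ leaves $\Omega$ by a jump. Let $s=1-G\phi$ in $\Omega$ and $s=0$ elsewhere. Then $0\le s\le1$. By the strong Markov property, $s$ is $\alpha$-harmonic in $\Omega$. So it is smooth there and $(-\Delta)^{\alpha/2}s=0$ in $\Omega$ (see [BBK]).

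Suppose $s\equiv0$. As in [FV], take $\omega=\phi\,dx$. Then $T_\omega1=1$, so $u_\omega\equiv\infty$, and $\|\omega\|\le\gamma_\alpha$ by Lemma 5.1.

Suppose $s\not\equiv0$. For $g\in C_c^\infty(\Omega)$ we have $\mathcal E(s,g^2s)=0$, so (2.3) gives
$$\mathcal E(gs)=\frac12\iint s(x)s(y)[g]^2dk\le\mathcal E(g).$$
By density, $gs\in X$ and this identity holds for all $g\in X$. For $g=w$ positive a.e., it reads $\mathcal E(ws)=Q_w(ws)$. Hence $q(w)\ge1$ for every such $w$, and Theorem 2 gives $\gamma(\Omega)=0$. In this case there are potentials with arbitrarily small form bound and infinite gauge. ∎

For lower bounds on $\gamma(\Omega)$ we use a Schur test. For $w:\Omega\to(0,\infty)$, extended by zero, put
$$V_w(x)=\frac A2\int_\Omega\Big(\frac{w(y)}{w(x)}-1\Big)^2\frac{dy}{|x-y|^{n+\alpha}}.$$

**Lemma 5.2.** *If $V_w\le\Lambda\phi$ in $\Omega$ and $\int_\Omega w^2\delta^{-\alpha}dx<\infty$, then $\gamma(\Omega)\ge1-\Lambda\gamma_\alpha$.*

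*Proof.* By (2.1), $\mathcal E(w)=\int w^2(V_w+\phi)\,dx<\infty$. The cutoffs $\chi_j=\min(1,(j\delta-1)_+)$ satisfy $|[\chi_j]|\le\min(1,4|x-y|/\delta(x))$. Therefore
$$\mathcal E(\chi_jw)\le2\mathcal E(w)+C\int w^2\delta^{-\alpha}dx.$$
Each $\chi_jw$ has compact support in $\Omega$ and so lies in $X$. Passing to a weak limit gives $w\in X$.

The inequality $2f(x)f(y)\le f(x)^2\frac{w(y)}{w(x)}+f(y)^2\frac{w(x)}{w(y)}$ and Lemma 5.1 give
$$Q_w(f)\le\int f^2V_w\,dx\le\Lambda\gamma_\alpha\,\mathcal E(f).$$
Now apply Proposition 3.1. ∎

## 6. Rough domains: proof of Theorem 3

Put $e=(d-n+\alpha)_+$. The corkscrew condition gives $\phi\ge c\delta^{-\alpha}$. It also makes $\partial\Omega$ porous. By the standard volume estimate for porous sets, there is $\tau>0$ such that
$$|\{y\in\Omega\cap B(x,r):\delta(y)<\varepsilon r\}|\le C\varepsilon^\tau r^n\qquad(0<\varepsilon<1,\ 0<r\le2\operatorname{diam}\Omega).$$
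It follows that
$$\int_{\Omega\cap B(x,r)}\log^2\frac{\delta(y)}r\,dy\le Cr^n\qquad\text{if }\delta(x)\le r\le2\operatorname{diam}\Omega.\tag{6.1}$$

**The bound $1-\gamma(\Omega)\le Ce^2$.** This is trivial if $e\ge\alpha/2$. Otherwise, take $e/2<a\le\alpha/4$ and $w=\delta^a$. Since $\alpha-2a<n-d$, we have $\int w^2\delta^{-\alpha}dx<\infty$.

We estimate $V_w(x)$ using $|t^a-1|\le a|\log t|\max(1,t)^{\alpha/4}$. The region $|x-y|<\delta(x)/2$ contributes at most $Ca^2\delta(x)^{-\alpha}$. For $i\ge0$, by (6.1), the region $2^{i-1}\delta(x)\le|x-y|<2^i\delta(x)$ contributes at most
$$Ca^2(1+i)^2\,2^{-i\alpha/2}\,\delta(x)^{-\alpha}.$$
Summing gives $V_w\le Ca^2\phi$. Apply Lemma 5.2 and let $a\downarrow e/2$.

**The bound $1-\gamma(\Omega)\ge ce^2$.** Since $e\le\alpha$, Theorem 2 reduces this to the following claim: $e\le C\sqrt q$ whenever $w\in X$ is positive a.e. and $q=q(w)<\infty$.

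Put $\psi=\log w$ and $r_i=2^{-i}\operatorname{diam}\Omega$. For $z\in\partial\Omega$, choose a ball of radius $c_0r_i$ in $B(z,r_i)\cap\Omega$. Let $B_i(z)$ be the concentric ball with half that radius.

Let $(B,B')$ be either $(B_i(z),B_{i+1}(z))$ or, with $i=0$, a pair $(B_0(z),B_0(z'))$. There is $0\le f\in C_c^\infty(\Omega)$ with $f\ge1$ on $B\cup B'$ and $\mathcal E(f)\le Cr_i^{n-\alpha}$. By (2.4),
$$c\,r_i^{-n-\alpha}\int_B\int_{B'}[\psi]^2dx\,dy\le Q_w(f)\le Cq\,r_i^{n-\alpha}.$$
So the means of $\psi$ over $B$ and $B'$ exist and differ by at most $C\sqrt q$.

Chaining these estimates, the mean of $\psi$ over $B_i(z)$ is at least $-C_w-Ci\sqrt q$, uniformly in $z$. Jensen's inequality then gives
$$\int_{B_i(z)}w^2\phi\,dx\ge c_w\,r_i^{\,n-\alpha+C\sqrt q}.$$
Sum this over a maximal $2r_i$-separated subset of $\partial\Omega$, with $N_i$ points. The balls are disjoint, so
$$c_wN_i\,r_i^{\,n-\alpha+C\sqrt q}\le\int w^2\phi\,dx\le\mathcal E(w)\qquad\text{for all }i.$$
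Hence $d\le n-\alpha+C\sqrt q$. ∎

## 7. The sharp constant: proof of Theorem 1(a)

All the domains in Theorem 1(a) are Lipschitz, so the case $\alpha\le1$ follows from Theorem 3. Let $1<\alpha<2$. In a bounded Lipschitz domain, $\phi\ge c\delta^{-\alpha}$ and
$$|\{y\in\Omega\cap B(z,r):\delta(y)<t\}|\le Ctr^{n-1}\qquad(z\in\mathbb R^n,\ r,t>0).\tag{7.1}$$

Put $a_0=(\alpha-1)/2$ and
$$\lambda(a)=\frac\alpha2\int_0^\infty\frac{(t^a-1)^2}{|t-1|^{1+\alpha}}\,dt,\qquad0<a<\alpha/2 .$$
This function is continuous, and
$$\lambda(a_0)=1/\gamma_\alpha-1.\tag{7.2}$$
To check (7.2), note that for $a=a_0$ the substitution $t\mapsto1/t$ shows that $(0,1)$ and $(1,\infty)$ contribute equally. By analytic continuation of the Beta integral to $\operatorname{Re}z>-2$,
$$\int_0^1(1-t^{a_0})^2(1-t)^{z-1}dt=\frac1z-2B(a_0+1,z)+B(\alpha,z).$$
At $z=-\alpha$ the last term vanishes. Thus $1+\lambda(a_0)=2\Gamma(1-\alpha)\Gamma(\frac{1+\alpha}2)/\Gamma(\frac{1-\alpha}2)$, which equals $1/\gamma_\alpha$ by the reflection formula.

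It now suffices to find, for each $a\in(a_0,\alpha/2)$ and $\varepsilon>0$, a weight with
$$V_w\le(\lambda(a)+\varepsilon)\phi,\qquad\int_\Omega w^2\delta^{-\alpha}dx<\infty.\tag{7.3}$$
Indeed, letting $a\downarrow a_0$ and $\varepsilon\downarrow0$ in Lemma 5.2 then gives
$$\gamma(\Omega)\ge1-(1/\gamma_\alpha-1)\gamma_\alpha=\gamma_\alpha .$$

We will use the scaling identity
$$\frac12\int_{-\rho}^\infty\big((1+t/\rho)^a-1\big)^2\frac{dt}{|t|^{1+\alpha}}=\frac{\lambda(a)}{\alpha}\,\rho^{-\alpha}.\tag{7.4}$$

### 7.1. Convex domains

Take $w=\delta^a$. The integral in (7.3) is finite by (7.1), since $\alpha-2a<1$.

Fix $x$ and $\theta$. The function $D(t)=\delta(x+t\theta)/\delta(x)$ is concave and nonnegative on $(-\rho_-,\rho_+)$, and $D(0)=1$. So $D(t)$ lies between $1+t/\rho_-$ and $1-t/\rho_+$. Hence
$$(D(t)^a-1)^2\le\big((1+t/\rho_-)^a-1\big)^2+\big((1-t/\rho_+)^a-1\big)^2 .$$
Polar coordinates, (7.4) and the equality case of (5.1) give $V_w\le\lambda(a)\phi$.

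### 7.2. $C^1$ domains and polyhedra

We treat a wider class. Let $\Omega$ be Lipschitz, and let $\bar\delta$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Suppose there is a nonempty compact set $\Sigma\subset\partial\Omega$ such that $d_\Sigma=\operatorname{dist}(\cdot,\Sigma)$ has these two properties:

1. $d_\Sigma^{-\alpha}\in L^1_{\rm loc}(\mathbb R^n)$.
2. If $x_j\in\Omega$ and $\delta(x_j)/d_\Sigma(x_j)\to0$, then along a subsequence
$$\bar\delta(x_j+\delta(x_j)\xi)/\delta(x_j)\to\ell(\xi)=1+\nu\cdot\xi\qquad\text{for all }\xi\in\mathbb R^n,$$
for some unit vector $\nu$.

For a $C^1$ domain, let $\Sigma$ be one boundary point. For a polyhedron, let $\Sigma$ be the union of the faces of dimension at most $n-2$. In both cases property 1 holds because $\alpha<2$, and property 2 holds because the rescaled domains converge to a half-space.

For $0<\eta\le1$, put
$$m=\min\Big(1,\frac{\delta}{\eta d_\Sigma}\Big),\qquad w=m^a .$$
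We show that (7.3) holds for small $\eta$.

*Integrability.* Let $I$ be a Whitney cube of $\mathbb R^n\setminus\Sigma$, with side $l$. By (7.1),
$$\int_{I\cap\Omega}w^2\delta^{-\alpha}dx\le C_\eta l^{-2a}\int_{I\cap\Omega}\delta^{2a-\alpha}dx\le C_\eta l^{n-\alpha}\le C_\eta\int_Id_\Sigma^{-\alpha}dx .$$
Sum over the cubes that meet $\Omega$ and use property 1.

*Domination.* Write $y=x+\delta(x)\xi$. Then
$$\delta(x)^\alpha V_w(x)=\frac A2\int_{\{\xi:\,y\in\Omega\}}\Big(\Big(\frac{m(y)}{m(x)}\Big)^a-1\Big)^2\frac{d\xi}{|\xi|^{n+\alpha}}.\tag{7.5}$$
We have $m=\delta/L$, where $L=\max(\delta,\eta d_\Sigma)\ge\delta$ is $1$-Lipschitz. Hence $m(y)/m(x)=1+O(|\xi|)$ for $|\xi|\le\frac12$.

Also $m(y)/m(x)\le2(1+|\xi|)$ for all $\xi$. If $|x-y|\le L(x)/2$, this follows from $L(y)\ge L(x)/2$. Otherwise it follows from $1/m(x)=L(x)/\delta(x)\le2|\xi|$.

So the integrand in (7.5) is at most $C\min(|\xi|^2,|\xi|^{2a})|\xi|^{-n-\alpha}$, uniformly in $x$ and $\eta$. This bound is integrable.

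*The pointwise bound.* Suppose it fails along a sequence $\eta_j\to0$, at points $x_j$. Write $m_j,w_j$ for the corresponding functions and put $y_j=x_j+\delta(x_j)\xi$. After passing to a subsequence, $t_j=\delta(x_j)/(\eta_jd_\Sigma(x_j))$ either tends to infinity or stays bounded.

Suppose $t_j\to\infty$. Then $m_j(x_j)=1$ for large $j$. For $|\xi|\le R$, we have $m_j(y_j)=1$ unless $\delta(y_j)<(t_j^{-1}+\eta_jR)\delta(x_j)$. By (7.1), the set of such $\xi$ with $y_j\in\Omega$ has measure tending to zero. So (7.5) tends to zero. Since $\delta^\alpha\phi\ge c$, this is a contradiction.

Suppose $t_j$ is bounded. Then $\delta(x_j)/d_\Sigma(x_j)\to0$, so property 2 applies, and $d_\Sigma(y_j)/d_\Sigma(x_j)\to1$. The ratio $m_j(y_j)/m_j(x_j)$ lies between $1$ and
$$\frac{\delta(y_j)}{\delta(x_j)}\cdot\frac{d_\Sigma(x_j)}{d_\Sigma(y_j)},$$
and this quantity tends to $\ell(\xi)$ on $\{\ell>0\}$. On $\{\ell<0\}$ we have $y_j\notin\Omega$ for large $j$. By the reverse Fatou lemma,
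$$\limsup_j\delta(x_j)^\alpha V_{w_j}(x_j)\le\frac A2\int_{\{\ell>0\}}\frac{(\ell^a-1)^2}{|\xi|^{n+\alpha}}d\xi=\lambda(a)\,A\int_{\{\ell<0\}}\frac{d\xi}{|\xi|^{n+\alpha}}.$$
The equality is (7.4), applied on each line through the origin. By dominated convergence, the right side equals $\lambda(a)\lim_j\delta(x_j)^\alpha\phi(x_j)$. This is again a contradiction.

Thus (7.3) holds, and Theorem 1 is proved. ∎

## 8. Lipschitz domains: proof of Theorem 4

The upper bound is Theorem 1(b). The lower bound needs two lemmas.

The first is an $L^p$ estimate for form-bounded perturbations, in the spirit of Liskevich and Semenov [LiS]. It rests on the Stroock–Varopoulos inequality.

**Lemma 8.1.** *Let $p>2$, $c_p=4(p-1)/p^2$ and $\|\omega\|<c_p$. Then $v=\mathcal G_\omega1$ satisfies*
$$\int_\Omega\phi\,h^2(v/h)^p\,dx\le(c_p-\|\omega\|)^{-p}\int_\Omega h\,dx .$$

*Proof.* For $f,g\in X$ we have the ground state representation
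$$\mathcal E(f,g)=\frac12\iint_{\Omega\times\Omega}h(x)h(y)[f/h][g/h]\,dk+\int_\Omega\frac{fg}h\,dx.\tag{8.1}$$
For $f=g\in C_c^\infty(\Omega)$, it follows by integrating $[f]^2=[h][f^2/h]+h(x)h(y)[f/h]^2$. The general case follows by completion and polarization.

Put $r=v/h\ge1$ and $r_N=\min(r,N)$, and let
$$f=v\,r_N^{p-2},\qquad g=v\,r_N^{p/2-1}.$$
These are Lipschitz functions of $(v,h)$ on the cone $v\ge h\ge0$, so they lie in $X$. Note that $vf=g^2$.

The functions $P(t)=t\min(t,N)^{p-2}$ and $R(t)=t\min(t,N)^{p/2-1}$ satisfy $c_p(R')^2\le P'$. By Cauchy–Schwarz, $c_p[R(r)]^2\le[r][P(r)]$. Since $c_p\le1$, (8.1) and (F3) give
$$c_p\,\mathcal E(g)\le\mathcal E(v,f)=\int g^2d\omega+\int f\,dx .$$

With $p'=p/(p-1)$, we have $P(r)^{p'}\le R(r)^2$. By Hölder's inequality and (8.1),
$$\int f\,dx\le\Big(\int\frac{g^2}h\,dx\Big)^{1/p'}\Big(\int h\,dx\Big)^{1/p}\le\mathcal E(g)^{1/p'}\Big(\int h\,dx\Big)^{1/p}.$$
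Hence $\int\phi g^2dx\le\mathcal E(g)\le(c_p-\|\omega\|)^{-p}\int h\,dx$. Let $N\to\infty$. ∎

The second lemma says that $h$ is at most of order $\delta^{\alpha/2}$ in mean square. It also follows from the Besov regularity in [BN]; see [CFR] for a fractional version of Dahlberg's theorem. We give a short proof by Savaré's method of local translations [Sa].

**Lemma 8.2.** *If $\Omega$ is Lipschitz, then $\int_{\{\delta<r\}}h^2dx\le Cr^{1+\alpha}$.*

*Proof.* It suffices to treat small $r$. Cover $\partial\Omega$ by finitely many balls $B_i$ such that, in $4B_i$, $\Omega$ is the region above a Lipschitz graph in a direction $e_i$. Choose $\chi_i\in C_c^\infty(3B_i)$ with $0\le\chi_i\le1$ and $\chi_i=1$ on $2B_i$.

Each map $F_i(x)=x+r\chi_i(x)e_i$ is a $(1+Cr)$-bi-Lipschitz diffeomorphism of $\mathbb R^n$ that sends $\Omega$ into $\Omega$. Hence $\delta\circ F_i\ge\delta/2$. Also $\delta\circ F_i\ge cr$ on $\Omega\cap2B_i$. So the composition $F$ of all the $F_i$ sends $\Omega$ into $\{\delta\ge cr\}$, with a smaller $c$.

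The function $g=h\circ F^{-1}$ therefore lies in $X$ and vanishes on $\{\delta<cr\}$. A change of variables gives $\mathcal E(g)\le(1+Cr)\mathcal E(h)$ and $\int g\,dx\ge(1-Cr)\int h\,dx$. Since $\mathcal E(h,g)=\int g\,dx$ and $\mathcal E(h)=\int h\,dx$, we get $\mathcal E(h-g)\le Cr$. Thus
$$\int_{\{\delta<cr\}}h^2dx\le Cr^\alpha\int(h-g)^2\phi\,dx\le Cr^{1+\alpha}.\qquad∎$$

**Proof of Theorem 4.** At $p_0=2/(2-\alpha)>2$ we have $c_{p_0}=\alpha(2-\alpha)$. Given $\|\omega\|<\alpha(2-\alpha)$, choose $p>p_0$ with $\|\omega\|<c_p$. Then $t=(p-2)/(p-1)$ satisfies $2-2/\alpha<t<1$.

By Lemma 8.2, (7.1) and Hölder's inequality,
$$\int_{\{r/2\le\delta<r\}}h^t\phi\,dx\le Cr^{-\alpha}\,r^{(1+\alpha)t/2}\,r^{1-t/2}=Cr^{1-\alpha+\alpha t/2}.$$
The exponent is positive. Summing over dyadic $r$ gives $\int h^t\phi\,dx<\infty$.

In a Lipschitz domain, $G\phi=1$ (see [FV, §3] or [BBK]). Hence $u_\omega=\mathcal G_\omega\phi$. By symmetry of $\mathcal G_\omega$, Hölder's inequality and Lemma 8.1,
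$$\int_\Omega u_\omega\,dx=\int_\Omega v\phi\,dx\le\Big(\int\phi\,h^2(v/h)^pdx\Big)^{1/p}\Big(\int\phi\,h^t\,dx\Big)^{1/p'}<\infty .\qquad∎$$
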